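\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}

\begin{document}

\title{Invariant manifolds for singular analytic difference equations:\\ existence and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De la Llave and Lomel\'{\i} constructed analytic non-resonant invariant manifolds for implicit difference equations that satisfy a local Legendre condition. We remove this condition, in every dimension, and find the regularity that takes the place of analyticity. If the linearized equation has index $\nu$ and the internal dynamics contracts at rates between $e^{-b}$ and $e^{-a}$, there is a smooth parameterization with
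$\|D^nP\|\le C^{n+1}n!\,M_n\exp(\nu b^2n^2/(2a))$.
A log-convex sequence $M_n$ can be used here for all equations if and only if it is non-quasi-analytic. When $a<b$, this optimal bound is much larger than the one obeyed by the Taylor coefficients.

Non-resonance is replaced by solvability to a finite order, and the internal dynamics may be nonlinear or have Jordan blocks. We show that the two non-degeneracy assumptions that remain cannot be omitted. We also obtain the optimal range of parameters in which the manifolds are $C^n$ across a singular limit.
\end{abstract}

\section{Introduction}

\subsection{Singular difference equations}
Let $Z$ be an analytic function of $N+1$ vectors in $\R^d$, with values in $\R^d$ and $Z(0)=0$. We are concerned with families of solutions of
\begin{equation}\label{eq:del}
Z(\theta_k,\theta_{k+1},\ldots,\theta_{k+N})=0
\end{equation}
that have the form $\theta_k=P(h^k(z))$, where $h$ is a contraction of $\R^m$. Such families play the role of invariant manifolds, whether or not \eqref{eq:del} defines a map.

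The main theorem of de la Llave and Lomel\'{\i} \cite[Theorem 4.1]{LL} gives an analytic $P$ when $h$ is a diagonal matrix of stable non-resonant eigenvalues and $B_0=\partial_0Z(0)$ is invertible. For Euler--Lagrange equations, the last assumption is the Legendre condition at the fixed point. Section 5 of \cite{LL} admits a singular $B_0$, but asks in exchange that the nonlinear terms make up for the domain lost in inverting the linear ones.

Our purpose is to describe what happens when nothing is assumed about $B_0$ or the nonlinear terms. We will see that a smooth $P$ always exists, that it is typically not analytic, and that its derivatives can be bounded in an optimal way. The degeneracy enters the bound through a single integer $\nu$, which vanishes exactly when $B_0$ is invertible.

\subsection{An example}
Take a harmonic chain with a cubic coupling between second neighbors, given by the Lagrangian
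$S=\frac12(\theta_1-\theta_0)^2+\frac14\theta_0^2+\theta_0^2\theta_2$. Its equilibria satisfy
\[
\theta_{k+3}-\tfrac52\theta_{k+2}+\theta_{k+1}=\theta_k^2+2\theta_{k+2}\theta_{k+4}.
\]
The characteristic polynomial is $\lambda(\lambda-\frac12)(\lambda-2)$, and $\frac12$ is a non-resonant root. Substitute $\theta_k=P(2^{-k}z)$ with $P=z+\sum_{n\ge2}P_nz^n$. For $n\geq2$, the value of the polynomial at $2^{-n}$ lies between $0$ and $2^{-n}$. Hence all the $P_n$ are positive and $P_n\ge2^nP_{n-1}$, so the series diverges. Theorem~\ref{thm:main} shows that it is nevertheless the Taylor series of an exact family of equilibria.

\subsection{Related work}
The parameterization method was developed in \cite{CFL} for maps with invertible linear part. Recently, Kogelbauer and de la Llave \cite{KL} have treated resonances, assuming that the linear part is invertible and semisimple. Invariant manifolds for correspondences and for non-invertible semiflows are constructed in \cite{Cha} and \cite{BH}. For explicit functional equations, the passage from formal to $C^\infty$ solutions is a classical subject, see \cite{Ste,Kuc77,Kuc78}, and we do not claim this qualitative principle as new. Ultradifferentiable versions for diffeomorphisms are in \cite{Pos}.

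When $m=d=1$, the equation for $P$ is a $q$-difference equation. Bounds of the form $e^{cn^2}$ for the coefficients of its formal solutions are due to Zhang \cite{Zha}; see also \cite{CF}. Proposition~\ref{prop:formal} is a bound of this kind in several variables. It turns out that such bounds do not predict the regularity of the manifolds. When the contraction rates differ, the derivatives of \emph{every} true solution may grow much faster near the fixed point than they do at the fixed point.

We work in a space of sequences, following Perron and Irwin \cite{Irw}. The main device is to switch on the nonlinear terms with a cut-off, and to regard the value of the cut-off as an independent complex variable. All the nonlinear analysis is then holomorphic. Logarithmic monomials are used as independent variables in a similar spirit in \cite{KL}.

\subsection{Organization of the paper}
Section~\ref{sec:setup} fixes the notation, and Section~\ref{sec:linear} deals with the linearized equation and with formal solutions. The Main Theorem and its converse are stated in Subsection~\ref{sec:state}, and the rest of Section~\ref{sec:exist} proves the Main Theorem. Singular limits are studied in Section~\ref{sec:par}. Section~\ref{sec:examples} contains the examples that prove the converse. Appendix~\ref{sec:DC} recalls two facts about Denjoy--Carleman classes.

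\section{General setup}\label{sec:setup}

Throughout, $Z$ is a real analytic germ as above, with $N\ge1$. We let $h:(\R^m,0)\to(\R^m,0)$ be a real analytic germ and put $\Lambda=h'(0)$. The equation to be solved is
\begin{equation}\label{eq:inv}
[\Phi(P)](z):=Z\bigl(P(z),P(h(z)),\ldots,P(h^N(z))\bigr)=0,\qquad P(0)=0.
\end{equation}
A \emph{solution} is a function that satisfies \eqref{eq:inv} near the origin. A \emph{formal solution} is a power series that satisfies it.

\begin{defi}
Let $0<a\le b<\infty$. We call $h$ an $(a,b)$-contraction if, for some Euclidean norm on $\R^m$,
\[
e^{-b}|z|\le|\Lambda z|\le e^{-a}|z|.
\]
\end{defi}

Such a norm exists if the moduli of the eigenvalues of $\Lambda$ lie strictly between $e^{-b}$ and $e^{-a}$. Equality is allowed if $\Lambda$ is diagonalizable over $\C$. We always use this norm and its Hermitian extension to $\C^m$, for which the same inequalities hold.

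\begin{defi}
A weight is a positive sequence $M=(M_n)_{n\geq 0}$ with $M_0=M_1=1$ and $M_n^2\le M_{n-1}M_{n+1}$. It is non-quasi-analytic if
\[
\sum_{n\ge1}\frac{M_{n-1}}{nM_n}<\infty,
\]
and quasi-analytic otherwise. A function is of class $C^M$ if on each compact set it satisfies $\|D^nf\|\le C^{n+1}n!\,M_n$ for some $C$ and all $n$.
\end{defi}

For instance, $M_n=(n!)^s$ is non-quasi-analytic for every $s>0$, while $M_n=1$ gives the analytic functions. The letter $C$ will denote constants that may change from one formula to the next.

\section{Linear analysis}\label{sec:linear}

As in \cite{LL}, we write
\[
B_i=\partial_iZ(0),\qquad T(\lambda)=\sum_{i=0}^N\lambda^iB_i,\qquad \mathcal F(\lambda)=\det T(\lambda).
\]
The roots $\lambda$ of $\mathcal F$ are the eigenvalues, and the non-zero elements of $\ker T(\lambda)$ are the eigenvectors. A vector of eigenvalues $\boldsymbol\lambda=(\lambda_1,\ldots,\lambda_m)$ is \emph{stable} if all $|\lambda_i|<1$. It is \emph{non-resonant} if $\mathcal F(\boldsymbol\lambda^\alpha)\ne0$ for all multi-indices with $|\alpha|\ge2$.

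\begin{defi}[Index]
The equation is regular if $\mathcal F\not\equiv0$. In that case, its index $\nu\ge0$ is the order of the pole of $T(\lambda)^{-1}$ at $\lambda=0$.
\end{defi}

Thus $\nu=0$ if and only if $B_0$ is invertible.

\begin{remark}\label{rem:complex}
Complex equations and complex eigenvalues are covered by identifying $\C$ with $\R^2$. The new matrix $T$ is conjugate to the direct sum of $T(\lambda)$ and $\overline{T(\bar\lambda)}$, so regularity and the index are unchanged. Derivatives are then understood in the real sense.
\end{remark}

From now on until the end of Section~\ref{sec:exist}, unless otherwise stated, $Z$ is regular and $h$ is an $(a,b)$-contraction. Choose $0<\rho\le e^{-a}$ such that $\mathcal F$ has no roots in $0<|\lambda|\le\rho$. Then
\[
T(\lambda)^{-1}=\sum_{j\ge-\nu}\Gamma_j\lambda^j,\qquad \gamma:=\sum_{j\ge-\nu}\|\Gamma_j\|\rho^j<\infty .
\]
With the convention $\Gamma_j=0$ for $j<-\nu$, we have
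\begin{equation}\label{eq:green}
\sum_{i=0}^NB_i\Gamma_{l-i}=\sum_{i=0}^N\Gamma_{l-i}B_i=\delta_{l0}\,\Id,\qquad l\in\mathbb Z.
\end{equation}
We also fix an integer $n_0$ with $e^{-an_0/2}\le\rho$. Note that $n_0\ge2$.

\begin{defi}
An approximate solution is a polynomial $p$ such that $p(0)=0$ and $\Phi(p)=O(|z|^{n_0})$.
\end{defi}

The terms of degree less than $n_0$ of any formal solution, or of any $C^{n_0}$ solution, form an approximate solution. In the next statement, homogeneous polynomials are measured by their supremum on the unit ball of $\C^m$.

\begin{prop}\label{prop:formal}
For each approximate solution $p$ there is a unique formal solution $\widehat P=p+O(|z|^{n_0})$. If $h$ is linear, its homogeneous parts satisfy
\begin{equation}\label{eq:formal}
\|P_n\|\le C^n e^{\nu bn^2/2}.
\end{equation}
\end{prop}

\begin{proof}
The terms of degree $n$ in \eqref{eq:inv} give $\sum_iB_i\,P_n\circ\Lambda^i=Q_n$, where $Q_n$ depends only on $P_1,\ldots,P_{n-1}$. For $n\ge n_0$ and $j\ge-\nu$, composition with $\Lambda^j$ has norm at most $e^{\nu bn}\rho^j$ in degree $n$. By \eqref{eq:green}, the unique solution is $P_n=\sum_j\Gamma_j\,Q_n\circ\Lambda^j$, and $\|P_n\|\le\gamma e^{\nu bn}\|Q_n\|$.

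If $h$ is linear, the analyticity of $Z$ gives
\[
\|Q_n\|\le\sum_{l\ge2}C^l\sum_{n_1+\cdots+n_l=n}\|P_{n_1}\|\cdots\|P_{n_l}\|,
\]
where all $n_i\ge1$. In each term, $\sum n_i^2\le(n-1)^2+1$. Hence the numbers $s_n=e^{-\nu bn^2/2}\|P_n\|$ satisfy
\[
s_n\le\gamma e^{\nu b}\sum_{l\ge2}C^l\sum_{n_1+\cdots+n_l=n}s_{n_1}\cdots s_{n_l},\qquad n\ge n_0.
\]
So $\sum s_nx^n$ is majorized by the solution of $S=\sum_{n<n_0}s_nx^n+\gamma e^{\nu b}\sum_{l\ge2}(CS)^l$ with $S(0)=0$. This solution is analytic by the implicit function theorem.
\end{proof}

\section{Existence and regularity of solutions}\label{sec:exist}

\subsection{Statement of the Main Theorem}\label{sec:state}

\begin{theo}\label{thm:main}
Let $Z$ be regular of index $\nu$, let $h$ be an $(a,b)$-contraction, and let $M$ be a non-quasi-analytic weight. Let $p$ be an approximate solution and $\widehat P$ the formal solution that it determines.
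\begin{enumerate}
\item[(a)] On a ball around the origin, \eqref{eq:inv} has a $C^\infty$ solution $P$ with Taylor series $\widehat P$ such that
\begin{equation}\label{eq:main}
\sup_z\|D^nP(z)\|\le C^{n+1}\,n!\,M_n\,\exp\Bigl(\frac{\nu b^2}{2a}\,n^2\Bigr),\qquad n\ge0.
\end{equation}
It is of class $C^M$ away from the origin. If $\nu=0$, it is analytic.
\item[(b)] Let $\widetilde P$ be any solution with $\widetilde P-p=O(|z|^{n_0})$. If $\nu=0$, then $\widetilde P=P$ near the origin. If $\nu\ge1$, then for small $z$ and all $k\ge1$,
\[
|\widetilde P(h^k(z))-P(h^k(z))|\le Ce^{-ak^2/(2\nu)}.
\]
\end{enumerate}
\end{theo}

In particular, every formal solution is the Taylor series of a true one. In the setting of \cite{LL}, we obtain the following.

\begin{coro}\label{cor:LL}
Let $Z$ be any analytic difference equation with $Z(0)=0$. Let $\boldsymbol\lambda$ be a stable non-resonant vector of eigenvalues, with eigenvectors $v_1,\ldots,v_m$, and let $h=\diag(\lambda_1,\ldots,\lambda_m)$. Then $Z$ is regular, and there is a unique formal solution with linear part $(v_1\cdots v_m)$. The conclusions of Theorem~\ref{thm:main} hold for it, with $e^{-a}=\max|\lambda_i|$ and $e^{-b}=\min|\lambda_i|$.
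\end{coro}

\begin{proof}
Since $\mathcal F(\lambda_i^2)\ne0=\mathcal F(\lambda_i)$, the equation is regular and no $\lambda_i$ is zero. For $|\alpha|\ge2$, the coefficient of $z^\alpha$ is found by inverting $T(\boldsymbol\lambda^\alpha)$. Now apply Theorem~\ref{thm:main}, using Remark~\ref{rem:complex} if the data are complex.
\end{proof}

The case $\nu=0$ of the corollary is \cite[Theorem 4.1]{LL}. The next result shows in what sense Theorem~\ref{thm:main} is best possible.

\begin{theo}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Let $\nu\ge1$ and $0<a\le b$. There are a real analytic equation of index $\nu$, a linear $(a,b)$-contraction of $\R^3$ whose eigenvalues form a non-resonant vector, and a formal solution, with the following property. No smooth solution with the same linear part satisfies \eqref{eq:main} for a quasi-analytic weight $M$, and none is analytic in a punctured neighborhood of the origin.
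\item[(b)] Let $Z$ be any real equation of index $\nu\ge1$, and let $\lambda$ be a real, stable, non-resonant eigenvalue with real eigenvector $v$. For almost every homogeneous quadratic map $Q$, the formal solution $vz+\sum_{n\ge2}P_nz^n$ for the equation $Z-Q$ and $h(z)=\lambda z$ satisfies
\[
\limsup_{n\to\infty}\bigl(|\lambda|^{\nu n^2/2}|P_n|\bigr)^{1/n}>0 .
\]
\item[(c)] There is a formal solution that is not the Taylor series of any smooth solution, with $h$ an invertible linear contraction and $\mathcal F\equiv0$. There is another with $Z$ regular and $h$ a non-invertible linear contraction.
\end{enumerate}
\end{theo}

\begin{remark}
Part (a) with $M_n=1$ shows that the constant $\nu b^2/(2a)$ cannot be lowered, for any $\nu\geq1$, $a$ and $b$. When $a<b$, it is strictly larger than the constant $\nu b/2$ in \eqref{eq:formal}. Part (b) shows that \eqref{eq:formal} is also sharp, and that divergence is typical for every singular linear part to which it applies.
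\end{remark}

\subsection{A holomorphic problem for sequences}

Let $D=\{x\in\C^m:|x|<r\}$, where $r<1$ is small.

\begin{lemm}\label{lem:h}
If $r$ is small enough, then $h$ is injective on $\overline D$, and
\[
|h(x)|\le e^{-a/2}|x|,\qquad |h^k(x)|\le2e^{-ak}|x|,\qquad x\in\overline D,\quad k\ge0.
\]
Moreover, if $|x|\le r/2$, then $h^k(D)$ contains the open ball with center $h^k(x)$ and radius $re^{-bk}/4$.
\end{lemm}

\begin{proof}
Near the origin we have
\[
|h(x)|\le e^{-a}(1+C|x|)|x|,\qquad |h(x)-h(y)|\ge e^{-b}\bigl(1-C\max(|x|,|y|)\bigr)|x-y|.
\]
This gives injectivity and the first bound, so that $\sum_j|h^j(x)|\le Cr$. Multiplying along orbits, we get the second bound and also $|h^k(x)-h^k(y)|\ge\frac12e^{-bk}|x-y|$ on $\overline D$. The last assertion follows, because $h^k(D)$ is open and its boundary lies in $h^k(\partial D)$.
\end{proof}

Define
\[
R(x,u_0,\ldots,u_N)=\sum_{i=0}^NB_iu_i-Z\bigl(p(x)+u_0,\ldots,p(h^N(x))+u_N\bigr).
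\]
There is a constant $C_0$, independent of $r$, such that near the origin
\[
|R(x,0)|\le C_0|x|^{n_0},\qquad \|\partial_uR(x,u)\|\le C_0\bigl(|x|+\max_i|u_i|\bigr).
\]
Let $\mathcal B$ be the set of sequences $u=(u_k)_{k\ge0}$ in $\C^d$ with $\|u\|:=\sup_k\rho^{-k}|u_k|\le r$. For $u\in\mathcal B$ and $x\in D$, put $R_j(x,u)=R(h^j(x),u_j,\ldots,u_{j+N})$. The sequence $\theta_k=p(h^k(x))+u_k$ satisfies \eqref{eq:del} at the index $j$ if and only if
\begin{equation}\label{eq:seq}
\sum_{i=0}^NB_iu_{j+i}=R_j(x,u).
\end{equation}
By Lemma~\ref{lem:h} and the choice of $\rho$ and $n_0$, for $u,v\in\mathcal B$ we have
\begin{equation}\label{eq:lip}
\begin{aligned}
|R_j(x,0)|&\le C_0|x|^{n_0}\rho^j,\\
|R_j(x,u)-R_j(x,v)|&\le3C_0\,r\,e^{-aj}\max_{j\le l\le j+N}|u_l-v_l|.
\end{aligned}
\end{equation}
We fix $r$ so small that $\beta:=3\gamma C_0r\le\frac14e^{-a\nu/2}$.

\begin{lemm}\label{lem:U}
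Let $x\in D$ and $t\in\C$ with $|t|<2$. Put $t_0=t$ and $t_j=1$ for $j\ge1$. The system
\begin{equation}\label{eq:fix}
u_k=\sum_{j\ge0}\Gamma_{j-k}\,t_j\,R_j(x,u),\qquad k\ge0,
\end{equation}
has a unique solution $U(x,t)\in\mathcal B$. It has the following properties.
\begin{enumerate}
\item[(i)] Each $U_k$ is holomorphic and is real for real arguments, and $\|U(x,t)\|\le C|x|^{n_0}$.
\item[(ii)] $U(x,t)$ satisfies \eqref{eq:seq} for $j\ge1$, and also for $j=0$ if $t=1$.
\item[(iii)] $U_{k+1}(x,0)=U_k(h(x),1)$ for $k\ge0$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:lip}, the right side of \eqref{eq:fix} has Lipschitz constant at most $2\beta\le\frac12$ on $\mathcal B$. At $u=0$ its norm is at most $2\gamma C_0|x|^{n_0}\le r/2$. So it is a contraction of $\mathcal B$. The iterates of $0$ converge uniformly in $(x,t)$, which gives (i). By \eqref{eq:green}, a solution satisfies $\sum_iB_iu_{j+i}=t_jR_j(x,u)$, which gives (ii). Finally, when $t=0$ the term $j=0$ is absent. The shifted sequence $(U_{k+1}(x,0))_{k\geq0}$ then lies in $\mathcal B$ and solves \eqref{eq:fix} for $(h(x),1)$, so (iii) follows from uniqueness.
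\end{proof}

The next lemma says that the effect of $t$ on $U_k$ decays like a Gaussian in $k$.

\begin{lemm}\label{lem:forget}
Suppose that $u,v\in\mathcal B$ satisfy \eqref{eq:seq} for all $j\ge1$, with the same $x\in D$. If $\nu=0$, then $u_k=v_k$ for $k\ge1$. If $\nu\ge1$, then
\[
|u_k-v_k|\le Ce^{-ak^2/(2\nu)},\qquad k\ge1,
\]
with $C$ independent of $x$, $u$ and $v$.
\end{lemm}

\begin{proof}
For $k\ge\nu+1$, the identity \eqref{eq:green} gives
\[
u_k-v_k=\sum_{j\ge k-\nu}\Gamma_{j-k}\sum_{i=0}^NB_i(u_{j+i}-v_{j+i})=\sum_{j\ge k-\nu}\Gamma_{j-k}\bigl(R_j(x,u)-R_j(x,v)\bigr),
\]
and the sums converge absolutely. Let $\eta_k=\sup_{l\ge k}\rho^{-l}|u_l-v_l|\le2r$. By \eqref{eq:lip},
\begin{equation}\label{eq:eta}
\eta_k\le\beta e^{-a(k-\nu)}\eta_{k-\nu},\qquad k\ge\nu+1.
\end{equation}
If $\nu=0$, this forces $\eta_1=0$. If $\nu\ge1$, we have
\[
\frac{ak^2}{2\nu}-\frac{a(k-\nu)^2}{2\nu}=a(k-\nu)+\frac{a\nu}2 .
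\]
Since $\beta e^{a\nu/2}\le1$, the quantity $e^{ak^2/(2\nu)}\eta_k$ does not increase from $k-\nu$ to $k$. It is therefore bounded by $2re^{a\nu/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\emph{Construction.} For $k\ge1$, let $\Delta_k(x,t)=U_k(x,t)-U_k(x,0)$. By Lemmas \ref{lem:U} and \ref{lem:forget}, $\Delta_k=0$ if $\nu=0$. Otherwise
\begin{equation}\label{eq:Delta}
|\Delta_k(x,t)|\le Ce^{-ak^2/(2\nu)},\qquad x\in D,\quad|t|<2.
\end{equation}
Let $r_1=e^{-a/2}r/2$. By Appendix~\ref{sec:DC}, there is a function $\chi:\R^m\to[0,1]$ of class $C^M$ that equals $1$ for $|x|\le r_1$ and vanishes for $|x|\ge r/2$. Define
\[
\Psi_k(z)=\Delta_k\bigl(h^{-k}(z),\chi(h^{-k}(z))\bigr),\qquad z\in h^k(D\cap\R^m).
\]
Since $\Delta_k(x,0)=0$, this function has compact support in its domain. We extend it by zero to a function of class $C^M$ on $\R^m$. For real $z$ with $|z|<r_1$, we set
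\begin{equation}\label{eq:P}
P(z)=p(z)+U_0(z,1)+\sum_{k\ge1}\Psi_k(z).
\end{equation}
All the terms vanish at $0$, and the sum is locally finite elsewhere. Hence $P$ is of class $C^M$ away from the origin. If $\nu=0$, the sum disappears and $P$ is analytic.

\medskip\noindent
\emph{Invariance.} Let $z\ne0$. Let $K\ge0$ be the largest integer such that $z=h^K(x)$ for some real $x$ with $|x|\le r/2$. Then $\Psi_k(z)=0$ for $k>K$. For $0\le k\le K$, put $x_k=h^{K-k}(x)$. We have $\chi(x_k)=1$ if $k<K$ or $k=0$. Property (iii) gives
\[
\Psi_k(z)=U_k(x_k,\chi(x_k))-U_{k-1}(x_{k-1},1),\qquad 1\le k\le K.
\]
So \eqref{eq:P} telescopes to $P(z)=p(z)+U_K(x,\chi(x))$. Since $h$ is injective, the integer associated to $h^i(z)$ is $K+i$, with the same point $x$. Therefore
\[
P(h^i(z))=p(h^{K+i}(x))+U_{K+i}(x,\chi(x)),\qquad i\ge0.
\]
Either $K\ge1$ or $\chi(x)=1$. In both cases, property (ii) with $j=K$ says that $[\Phi(P)](z)=0$.

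\medskip\noindent
\emph{Derivatives.} Suppose that $\nu\ge1$. Each point of the support of $\Psi_k$ has the form $z=h^k(x)$ with $|x|\le r/2$. By Lemma~\ref{lem:h}, the map $g(\zeta)=h^{-k}(z+e^{-bk}\zeta)$ is holomorphic for $|\zeta|<r/4$ and takes values in $D$. So it satisfies Cauchy estimates at $\zeta=0$ that are uniform in $k$ and $z$. By \eqref{eq:Delta}, the same is true of $e^{ak^2/(2\nu)}\Delta_k$ at the point $(x,\chi(x))$. We apply the composition estimate of Appendix~\ref{sec:DC} to $\Delta_k(g,\chi\circ g)$ and return to the variable $z$. This gives
\[
\sup_z\|D^n\Psi_k(z)\|\le C^{n+1}n!\,M_n\exp\Bigl(bnk-\frac{ak^2}{2\nu}\Bigr),
\]
with $C$ independent of $n$ and $k$. Now
\[
\sum_{k\ge1}\exp\Bigl(bnk-\frac{ak^2}{2\nu}\Bigr)=\exp\Bigl(\frac{\nu b^2n^2}{2a}\Bigr)\sum_{k\ge1}\exp\Bigl(-\frac a{2\nu}\Bigl(k-\frac{\nu bn}a\Bigr)^2\Bigr),
\]
and the last sum is bounded independently of $n$. Thus \eqref{eq:P} converges in every $C^n$ norm, and \eqref{eq:main} holds. For $\nu=0$, \eqref{eq:main} is the Cauchy estimate.

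By property (i), every term of \eqref{eq:P} after the first is $O(|z|^{n_0})$. Hence so is $P-p$. The Taylor series of $P$ is a formal solution, and by Proposition~\ref{prop:formal} it is $\widehat P$. This proves (a).

\medskip\noindent
\emph{Comparison of solutions.} For small $z$, the sequences $(P-p)(h^k(z))$ and $(\widetilde P-p)(h^k(z))$ belong to $\mathcal B$, and they satisfy \eqref{eq:seq} with $x=z$. Part (b) follows from Lemma~\ref{lem:forget}. When $\nu=0$, we also use that $h$ is a local diffeomorphism.
\qed

\section{Singular limits and dependence on parameters}\label{sec:par}

Let $Z_\varepsilon$ and $h_\varepsilon$ be analytic jointly in their arguments and in a parameter $\varepsilon\in\R^\ell$, with $Z_\varepsilon(0)=0$ and $h_\varepsilon(0)=0$. Suppose that $Z_0$ is regular of index $\nu$ and that $h_0$ is an $(a,b)$-contraction. The quantities $B_i$, $\Gamma_j$, $\gamma$, $\rho$ and $n_0$ will refer to $\varepsilon=0$. The index may change with $\varepsilon$.

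\begin{theo}\label{thm:par}
Let $p_\varepsilon$ be an analytic family of polynomials of degree less than $n_0$, with $p_\varepsilon(0)=0$ and $\Phi_\varepsilon(p_\varepsilon)=O(|z|^{n_0})$. Then there are $c>0$ and solutions $P_\varepsilon=p_\varepsilon+O(|z|^{n_0})$, defined for $|z|,|\varepsilon|<c$, such that for every $n\geq0$ the map $(z,\varepsilon)\mapsto P_\varepsilon(z)$ is $C^n$ on
\[
|z|<c,\qquad|\varepsilon|<c\,e^{-\nu bn}.
\]
If $\nu=0$, this map is analytic.
\end{theo}

In the setting of Corollary~\ref{cor:LL}, the family $p_\varepsilon$ exists if the chosen eigenvalues and eigenvectors are analytic in $\varepsilon$ and non-resonance holds at $\varepsilon=0$. Indeed, only finitely many matrices have to be inverted.

\begin{proof}
Define $R$ using $Z_\varepsilon$, $h_\varepsilon$ and $p_\varepsilon$, with the matrices $B_i$ kept fixed. Let $\varepsilon$ be complex, with $|\varepsilon|<\sigma\le r$. For small $r$, the map $h_\varepsilon$ is injective on $\overline D$ and has Lipschitz constant at most $e^{-a/2}$. After increasing $C_0$, the bounds \eqref{eq:lip} hold with $3C_0re^{-aj}$ replaced by $C_0(2re^{-aj/2}+\sigma)\le3C_0r$. So Lemma~\ref{lem:U} remains true, with holomorphic dependence on $\varepsilon$, and \eqref{eq:P} defines a solution for each real $\varepsilon$.

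Inequality \eqref{eq:eta} becomes
\[
\eta_k\le\gamma C_0\bigl(2re^{-a(k-\nu)/2}+\sigma\bigr)\eta_{k-\nu}.
\]
If $\nu=0$, we get $\Delta_k=0$ and the proof is finished. If $\nu\ge1$, we get $|\Delta_k|\le C(\sigma)(2\gamma C_0\sigma)^{k/\nu}$.

As in Lemma~\ref{lem:h}, $|h_\varepsilon^k(x)-h_\varepsilon^k(y)|\ge\frac12e^{-(b+C_1\sigma)k}|x-y|$, with $C_1$ independent of $\sigma$. Since the maps $h_\varepsilon$ are uniform contractions, we also have $|h_\varepsilon^k(x)-h_{\varepsilon'}^k(x)|\le C|\varepsilon-\varepsilon'|$. Let $|x|\le r/2$ and $|\varepsilon|\le\sigma/2$. It follows that $(z,\varepsilon')\mapsto h_{\varepsilon'}^{-k}(z)$ is holomorphic, with values in $D$, on a ball with center $(h_\varepsilon^k(x),\varepsilon)$ and radius $e^{-(b+C_1\sigma)k}/C(\sigma)$. Hence, for $|\varepsilon|<\sigma/2$, the derivatives of $\Psi_k$ in $(z,\varepsilon)$ of order at most $n$ are bounded by
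\[
C(\sigma,n)\Bigl[(2\gamma C_0\sigma)^{1/\nu}e^{(b+C_1\sigma)n}\Bigr]^k.
\]
Take $\sigma=2ce^{-\nu bn}$. The bracket equals $(4\gamma C_0c)^{1/\nu}\exp(2cC_1ne^{-\nu bn})$, which is less than $1$ for all $n$ if $c$ is small. Then \eqref{eq:P} converges in $C^n$ on the stated set. Finally, we decrease $c$ so that it converges in $C^{n_0}$ for all $|\varepsilon|<c$. This gives $P_\varepsilon-p_\varepsilon=O(|z|^{n_0})$.
\end{proof}

\begin{example}
The range of $\varepsilon$ is optimal up to the value of $c$. Let $\nu\geq 1$, $\lambda=e^{-b}$ and $h(z)=\lambda z$, and consider
\[
x_1=\lambda x_0,\qquad y_\nu-\varepsilon y_0=\frac{x_1^2}{1-x_1}.
\]
Let $n\geq2$. A $C^n$ solution with $x'(0)=1$ has $x(z)=z$, and
$(\lambda^{\nu n}-\varepsilon)\,y^{(n)}(0)=n!\,\lambda^n$.
So there is no such solution when $\varepsilon=e^{-\nu bn}$.
\end{example}

\begin{remark}
Take $\nu=1$ in the example and replace $\varepsilon$ by $-\varepsilon^2$. The hypotheses of \cite[Theorem 5.3]{LL} then hold for real $\varepsilon$, with $\mu=\lambda$. However, the Taylor coefficients $\lambda^n/(\lambda^n+\varepsilon^2)$ have poles that accumulate at $\varepsilon=0$. So the joint analyticity in $(z,\varepsilon)$ asserted there can fail at a singular parameter. Theorem~\ref{thm:par} provides a substitute.
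\end{remark}

\section{Examples and proof of optimality}\label{sec:examples}

We prove the three parts of Theorem~\ref{thm:sharp} in turn.

\subsection{Quasi-analytic weights are not possible}

We write $z=(w,s)\in\C\times\R=\R^3$, and take $h=\Lambda$ with
\[
\Lambda(w,s)=(\lambda w,\mu s),\qquad\lambda=e^{-a+i\pi\sqrt2/\nu},\qquad\mu=-e^{-b}.
\]
For the unknown $\theta=(w,s,y)\in\R^4$, consider the equation of order $\nu$
\[
(w_1,s_1)=\Lambda(w_0,s_0),\qquad y_\nu=(\operatorname{Im}w_0)\,y_0+g(s_0),\qquad g(s)=\frac{s^2}{1-s}.
\]
Here $T(\zeta)=\diag(\zeta\,\Id-\Lambda,\zeta^\nu)$, so the index is $\nu$. A product of two or more of the numbers $\lambda,\bar\lambda,\mu$ is non-zero and has modulus less than $|\lambda|$. If it contains the factor $\mu$, its modulus is less than $|\mu|$. If it does not, it is not a negative number. Hence $(\lambda,\bar\lambda,\mu)$ is non-resonant, and there is a unique formal solution with linear part $(z,0)$.

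Let $P=(X,y)$ be a smooth solution with this linear part. Then $X(z)-z$ is flat at $0$ and equals $\Lambda^{-k}(X(\Lambda^kz)-\Lambda^kz)$ for every $k$, so it vanishes. Choose $r<1$ such that the equation holds for $|w|,|s|<r$, and fix $\xi\in(0,r)$. Put
\[
\kappa=\mu^\nu,\qquad f_k(s)=y(\lambda^{\nu k}\xi,s),\qquad c_k=\xi e^{-a\nu k}\sin(k\pi\sqrt2).
\]
Then
\begin{equation}\label{eq:fk}
f_{k+1}(\kappa s)=c_kf_k(s)+g(s),\qquad|s|<r,\quad k\ge0.
\end{equation}
Since $c_0=0$, the function $f_0$ drops out. By induction, for $k\ge1$,
\[
f_k(s)=\sum_{j=1}^k\Bigl(\prod_{l=k-j+1}^{k-1}c_l\Bigr)g(\kappa^{-j}s),\qquad|s|<r|\kappa|^k.
\]
The right side is a rational function. It has a pole at $s=\kappa^k$, because $c_l\ne0$ for $l\ge1$.

Fix $k\geq1$ with $|\kappa|^k<r$. Then \emph{$f_k$ belongs to no quasi-analytic class $C^M$ on $(-r,r)$}. Otherwise the last identity, with its denominators cleared, would extend to the whole interval, and $f_k$ would be unbounded near $\kappa^k$. Since $r$ can be taken arbitrarily small, $P$ is not analytic in any punctured neighborhood of the origin.

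It remains to show that \eqref{eq:main}, for any weight $M$, implies that $f_k$ is of class $C^M$ on $(-r,r)$. We need a lower bound for $\Pi_j=c_kc_{k+1}\cdots c_{k+j-1}$. The distance from $l\sqrt2$ to $\mathbb Z$ is at least $1/(4l)$ for $l\ge1$. So the points $l\sqrt2$, $0\le l\le L$, are $1/(4L)$-separated modulo $1$. Among those with $l\ge1$, the $i$-th closest to $\mathbb Z$ is thus at distance at least $i/(8L)$. Hence
\[
\prod_{l=1}^L|\sin(l\pi\sqrt2)|\ge\frac{L!}{(4L)^L}\ge(4e)^{-L}.
\]
Omitting factors can only increase this product. As $k$ and $\xi$ are fixed, we get
$|\Pi_j|\ge C^{-j}e^{-a\nu j^2/2}$.

Now let $n\geq1$ and $J=\lfloor bn/a\rfloor$. We differentiate \eqref{eq:fk} $n$ times and iterate $J$ times:
\[
f_k^{(n)}(s)=\frac{\kappa^{nJ}}{\Pi_J}f_{k+J}^{(n)}(\kappa^Js)-\sum_{j=0}^{J-1}\frac{\kappa^{nj}}{\Pi_{j+1}}g^{(n)}(\kappa^js).
\]
By \eqref{eq:main}, the first term is bounded by $C^{n+1}n!\,M_n$ times the exponential of
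\[
\frac{\nu b^2n^2}{2a}-\nu bnJ+\frac{a\nu J^2}2=\frac{a\nu}2\Bigl(J-\frac{bn}a\Bigr)^2\le\frac{a\nu}2 .
\]
Each term of the sum is bounded by $C^{n+1}n!$ times the exponential of $-\nu bnj+a\nu(j+1)^2/2$. This exponent is at most $\nu bn/2$, because $a(j+1)\le bn$. Since $M_n\geq1$, we conclude that $|f_k^{(n)}|\le C^{n+1}n!\,M_n$ on $(-r,r)$. This proves (a).
\qed

\subsection{Divergence is typical}

We follow the polynomial argument of Il'yashenko and P\'erez-Marco, see \cite{PM}. It rests on the Bernstein--Walsh inequality \cite[Chapter 5]{Kli}: if $E\subset\R^L$ is compact and has positive measure, and $K\subset\C^L$ is a ball, then $\sup_K|f|\le C^n\sup_E|f|$ for all polynomials $f$ of degree at most $n$, with $C=C(E,K)$.

By induction on $n$, the coefficient $P_n(Q)$ is a polynomial in $Q$ of degree at most $n-1$. Its homogeneous part $P_n^0(Q)$ of degree $n-1$ is the coefficient obtained for the equation $\sum_iB_i\theta_i=Q(\theta)$.

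Suppose that $(|\lambda|^{\nu n^2/2}|P_n(Q)|)^{1/n}\to0$ on a set of positive measure. By Egorov's theorem and the inequality above, the convergence is uniform on every complex ball. By Cauchy's estimates, it also holds with $P_n$ replaced by any first derivative of $P_n^0$. We exhibit a derivative for which it fails.

Let $\ell$ be a linear form with $\ell(v)=1$. Choose a linear form $\eta$ and a vector $\xi$ such that $\eta(\Gamma_{-\nu}\xi)\ne0$ and such that $\tau_n=\eta(T(\lambda^n)^{-1}\xi)\ne0$ for all $n\ge2$. This only excludes countably many proper algebraic sets. Since $\lambda^{\nu n}\tau_n\to\eta(\Gamma_{-\nu}\xi)$, we have $|\tau_n|\ge C^{-1}|\lambda|^{-\nu n}$. Take
\[
Q_t(\theta)=\bigl[\ell(\theta_0)\,\eta(\theta_0-\lambda^{-1}\theta_1)+t\,\ell(\theta_0)^2\bigr]\xi .
\]
The formal solution of $\sum_iB_i\theta_i=Q_0(\theta)$ is just $vz$. So the vectors $u_n=\partial_tP_n^0(Q_t)|_{t=0}$ satisfy
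\[
T(\lambda^2)u_2=\xi,\qquad T(\lambda^n)u_n=(1-\lambda^{n-2})\,\eta(u_{n-1})\,\xi\quad(n\ge3).
\]
Hence
\[
|\eta(u_n)|=\prod_{j=2}^n|\tau_j|\prod_{j=1}^{n-2}|1-\lambda^j|\ge C^{-n}|\lambda|^{-\nu n^2/2}.
\]
This contradiction proves (b).
\qed

\subsection{Formal solutions that cannot be realized}

The idea is to find an identity between power series that becomes false at points where the series terminate.

\subsubsection{A terminating series}
Let $0<q<1$. The formal series
\[
Y(u,w)=\sum_{n\ge0}\prod_{j=1}^n(u-q^{-j}w)
\]
is a case of Fine's basic hypergeometric series \cite{Fine}. Comparing homogeneous parts, we find
\begin{equation}\label{eq:Y}
\begin{aligned}
Y(u,qw)&=1+(u-w)Y(u,w),\\
(1-qu)Y(qu,qw)&=1-wY(u,w).
\end{aligned}
\end{equation}
We use the second identity with $q^2w$ or $qw$ in place of $w$, and then the first one. With the notation $G_A(x)=Y(Ax,Ax^2)$, this gives
\begin{align}
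(1-qu)Y(qu,q^3w)&=1-q^2w\bigl[1+(u-qw)\bigl(1+(u-w)Y(u,w)\bigr)\bigr],\label{eq:Y3}\\
(1-qAx)G_A(qx)&=1-qAx^2-qA^2x^3(1-x)G_A(x).\label{eq:G}
\end{align}
On each line $w=q^ku$ with $k\ge1$, the series $Y$ is a finite sum, so it has a numerical value. On the line $w=u$ with $u\neq0$, we assign it the value $0$. The first identity of \eqref{eq:Y} remains true there, since $Y(u,qu)=1$. Therefore \eqref{eq:Y3} holds numerically for $w=q^ku$, and \eqref{eq:G} holds numerically for $x=q^k$, for all $k\ge0$.

\subsubsection{A formal identity}
For $|qA|\le\frac12$, the functions
\[
H_A(x)=\prod_{j\ge0}\frac{1-q^jx}{1-q^{j+1}Ax},\qquad F_A(x)=\frac{1-qAx^2}{1-x}H_A(x)
\]
are holomorphic for $|x|<2$, and $H_A(1)=0$. Multiplying \eqref{eq:G} by $H_A(x)/(1-x)$, we get
\[
(H_AG_A)(qx)+qA^2x^3(H_AG_A)(x)=F_A(x).
\]
Let $A_{1,2}=\pm1/(2\sqrt q)$ and $A_{3,4}=\pm1/(2q)$. Put
\[
(\omega_i,f_i)=(H_{A_i},F_{A_i})\quad(i=1,2),\qquad(\omega_i,f_i)=(q^{-1}xH_{A_i},xF_{A_i})\quad(i=3,4).
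\]
In terms of the operator $\mathcal L\varphi(x)=\varphi(qx)+\frac14x^3\varphi(x)$, we have
\begin{equation}\label{eq:L}
\mathcal L(\omega_iG_{A_i})=f_i,\qquad i=1,\ldots,4,
\end{equation}
both formally and at the points $x=q^k$, $k\ge0$. Let $\mathcal W$ be the Banach space of real power series in $x$ with absolutely summable coefficients.

\begin{lemm}
If $q$ is small, there are $c\in\R^4$ and $\varphi\in\mathcal W$ such that $\mathcal L\varphi=\sum_ic_if_i$ and $\varphi(1)=1$.
\end{lemm}

\begin{proof}
Let $e_1=(f_1+f_2)/2$, $e_2=(f_1-f_2)/\sqrt q$, $e_3=f_3$ and $e_4=f_4$. Uniformly on $|x|\le3/2$, we have $F_A=(1+O(q))(1-qAx^2)/(1-qAx)$. So, as $q\to0$, the functions $e_i$ converge in $\mathcal W$ to
\[
e_1^0=1,\qquad e_2^0=x-x^2,\qquad e_3^0=\frac{x(2-x^2)}{2-x},\qquad e_4^0=\frac{x(2+x^2)}{2+x}.
\]
It suffices to show that the operator $(c,\varphi)\mapsto(\mathcal L\varphi-\sum c_ie_i,\varphi(1))$, from $\R^4\times\mathcal W$ to $\mathcal W\times\R$, is invertible for small $q$. It converges in norm to
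\[
(c,\varphi)\mapsto\Bigl(\varphi(0)+\tfrac14x^3\varphi-\sum c_ie_i^0,\ \varphi(1)\Bigr).
\]
This is a finite rank perturbation of $(c,\varphi)\mapsto(\frac14x^3\varphi,0)$, so it is Fredholm of index zero. Let $(c,\varphi)$ be in its kernel. Evaluation at $x=0$ and $x=1$ gives $\varphi(0)=c_1$ and $c_3+c_4=0$. The coefficient of $x$ then gives $c_2=0$, and that of $x^2$ gives $c_3=c_4$. Hence $c_3=c_4=0$, $\varphi=0$ and $c_1=0$. So the limit operator is invertible, and the lemma follows.
\end{proof}

Fix such $q$, $c$ and $\varphi$, and consider
\[
\delta(x)=\varphi(x)-\sum_{i=1}^4c_i\,\omega_i(x)G_{A_i}(x).
\]
By \eqref{eq:L}, $\mathcal L\delta=0$ in both senses. As a formal series, $\delta=0$, because $\mathcal L$ preserves the order of vanishing. Numerically, $\delta(1)=1$ and $\delta(q^{k+1})=-\frac14q^{3k}\delta(q^k)$, so
\begin{equation}\label{eq:nonzero}
\delta(q^k)\ne0,\qquad k\ge0.
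\end{equation}

\subsubsection{The two equations}
Let $\theta=(u,w,y^1,\ldots,y^5)$, and define the analytic germ
\[
E(\theta)=\varphi(u)-\sum_{i=1}^4c_i\,\omega_i(u)(1+y^i).
\]
The formal identity $\delta=0$ implies that $E(0)=0$. It also implies that the substitution $y^i=Y(A_iu,A_iw)-1$ turns $E$ into $(w-u^2)W(u,w)$, for some formal series $W$.

For the first example, let $h(u,w)=(qu,q^3w)$. The first two equations are $u_1=qu_0$ and $w_1=q^3w_0$. The next four are copies of \eqref{eq:Y3}. In the $i$-th copy, we write $1+y_1^i$ and $1+y_0^i$ for the values of $Y$ on the left and on the right, and we replace $(u,w)$ by $(A_iu_0,A_iw_0)$. The last equation is
\begin{equation}\label{eq:last}
(w_0-u_0^2)\,y_0^5=u_0E(\theta_0).
\end{equation}
It has no linear part, so $\mathcal F\equiv0$. A formal solution is given by $(u,w)=z$, $y^i=Y(A_iz)-1$ for $i\le4$, and $y^5=uW$.

Suppose that a smooth solution $P$ has this Taylor series. As in the proof of (a), its first two components are exactly $z$. Let $j$ be large, and consider the orbit $z_l=(q^{j+l},q^{j+3l})$, $l\ge0$. The point $z_l$ lies on the line $w=q^{2l}u$. At $z_0$, the coefficient of $y_0^i$ in the $i$-th copy of \eqref{eq:Y3} vanishes. By induction, $1+y^i(z_l)$ equals the finite sum $Y(A_iz_l)$ for all $l\ge1$ and $i\le4$. Now $z_j=(q^{2j},q^{4j})$ lies on the curve $w=u^2$, and by \eqref{eq:nonzero},
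\begin{equation}\label{eq:contra}
E(P(z_j))=\delta(q^{2j})\ne0.
\end{equation}
This contradicts \eqref{eq:last}.

For the second example, let $h(u,w,s)=(qu,q^3w,0)$. We add an unknown $s$ with the equation $s_1=0$, and we replace \eqref{eq:last} by
\[
y_1^5+(w_0-u_0^2)\,y_0^5=s_0E(\theta_0).
\]
Now $T(\lambda)$ is triangular and $\mathcal F(\lambda)=\lambda^6(\lambda-q)(\lambda-q^3)$, so the equation is regular. A formal solution is given by $(u,w,s)=z$, the same $y^1,\ldots,y^4$, and $y^5=sW$.

Suppose that it is realized by a smooth solution $P$. The previous argument gives \eqref{eq:contra} at the points $(z_j,0)$. The $s$-component $S$ of $P$ vanishes on the plane $s=0$, and $\partial_sS\ne0$ near the origin. On the surface $w=u^2$, the last equation says that $S\cdot E(P)=y^5\circ h$, which does not depend on $s$. Differentiating at $s=0$, we get $E(P(z_j,0))=0$. This contradiction completes the proof of (c).
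\qed

\section{Final comments}

The Legendre condition is not needed for the existence of non-resonant invariant manifolds. Its role is to ensure analyticity and uniqueness, and Theorem~\ref{thm:main} measures the loss of both in terms of the index.

The bound \eqref{eq:main} is optimal among the bounds that depend only on $\nu$, $a$ and $b$, and the example that shows this has $m=3$. For $m=1$ one can take $a=b$, and the constant in the exponent is then optimal by Theorem~\ref{thm:sharp}(b). We have not determined the best constant for $m=2$ and $a<b$.

\appendix
\section{Denjoy--Carleman classes}\label{sec:DC}

Let $M$ be a weight. We have used the following two standard results.

\medskip\noindent
\emph{Composition} \cite[Section 4]{BM}. Suppose that $\|D^ng(x)\|$ and $\|D^nf(g(x))\|$ are at most $A^{n+1}n!\,M_n$ for all $n$. Then $\|D^n(f\circ g)(x)\|\le C^{n+1}n!\,M_n$ for all $n$, where $C$ depends only on $A$ and the dimensions. This follows from Fa\`a di Bruno's formula and the inequality $M_lM_{n_1}\cdots M_{n_l}\le M_{n_1+\cdots+n_l}$, valid for $n_i\ge1$. The class $C^M$ contains the analytic functions and is closed under products.

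\medskip\noindent
\emph{The Denjoy--Carleman theorem} \cite[Section 1.3]{Hor}. If $M$ is quasi-analytic, a function of class $C^M$ on an interval vanishes identically as soon as its Taylor series vanishes at one point. If $M$ is non-quasi-analytic, every open interval contains the support of a non-negative function of class $C^M$ with integral $1$. Integrating such a function, subtracting from $1$ and composing with $|x|^2$ gives the cut-off $\chi$ of Subsection~\ref{sec:proof}.

\end{document}
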